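\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\CH{{\mathcal H}}
\def\CV{{\mathcal V}}
\def\Ric{\operatorname{Ric}}
\def\Div{\operatorname{div}}

\begin{document}

\title{On sharp Bernstein inequalities for eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A44, 33C50, 33C55, 58J50}
\keywords{Bernstein inequality, sharp constant, eigenfunction, spherical harmonics, nodal set}

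\begin{abstract}
The best constant is determined in the $L^p$ Bernstein inequality for real eigenfunctions of the Laplacian under
nonnegative Ricci curvature. If $\Delta f=-\lambda f$, then $\|\nabla f\|_p\le\sqrt\lambda\,\|f\|_p$ for all $p\ge2$,
in every dimension, and the opposite inequality holds for $1\le p\le2$. This extends Zygmund's inequality, with its
constant, to spherical harmonics and to classical orthogonal polynomials on the ball and the simplex. The extension to
all spherical polynomials is shown to be false. A second family of sharp inequalities bounds the gradient on the nodal
set and yields the best constant in the lower bound of Hezari and Sogge for the size of that set.
\end{abstract}

\maketitle

\section{Introduction}

A trigonometric polynomial $T$ of degree at most $n$ satisfies Zygmund's inequality
\begin{equation}\label{eq:Zyg}
  \|T'\|_p\le n\,\|T\|_p, \qquad 1\le p\le\infty,
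\end{equation}
with equality for $T(x)=\cos nx$; see \cite[Chapter X]{Z}. Inequalities of this type in several variables have a large
literature, see \cite{CCLZ, DaiX, EI, G, IO, K} and their references, but exact constants are rarely available unless
$p=2$ or $p=\infty$. We consider the problem of the exact constant for eigenfunctions. Let $M$ be a closed Riemannian
manifold with nonnegative Ricci curvature, such as the unit sphere, and let $f$ be a real-valued solution of
$$
   \Delta f=-\lambda f, \qquad \lambda>0.
$$
Green's formula and the gradient estimate of Li and Yau \cite{LY} give, respectively,
\begin{equation}\label{eq:ends}
  \|\nabla f\|_2=\sqrt\lambda\,\|f\|_2 \quad\hbox{and}\quad \|\nabla f\|_\infty\le\sqrt\lambda\,\|f\|_\infty .
\end{equation}
Interpolation does not fill the gap between these two exponents, because the projections onto the eigenspaces are in
general not uniformly bounded on $L^\infty$. To our knowledge, it has remained open whether $\sqrt\lambda$ is the right
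constant for $2<p<\infty$, even for spherical harmonics. We prove that it is:
\begin{equation}\label{eq:intro1}
   \|\nabla f\|_p\le\sqrt\lambda\,\|f\|_p, \qquad 2\le p\le\infty,
\end{equation}
and we show that the inequality is reversed for $1\le p\le2$. In fact, both relations in \eqref{eq:ends} belong to a
single family,
\begin{equation}\label{eq:intro2}
  \int_M\big(|\nabla f|-c\big)_+^2\,\d x\le\int_M\big(\sqrt\lambda\,|f|-c\big)_+^2\,\d x, \qquad c\ge0,
\end{equation}
in which they correspond to $c=0$ and to $c=\sqrt\lambda\,\|f\|_\infty$. Every member of the family is an equality for
$f(x)=\cos x_1$ on the torus $\TT^d=(\RR/2\pi\ZZ)^d$. The two inequalities hold on an arbitrary closed manifold if
$\lambda$ is replaced by $\lambda+K$, where $K\ge0$ and $\Ric\ge-K$. They also hold with weights and with boundary
conditions, which allows us to cover orthogonal polynomials on the ball and on the simplex. Unlike \eqref{eq:Zyg}, they
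do not extend to sums of eigenfunctions with eigenvalues at most $\lambda$, as we show by an example on the sphere.

The uniform estimate in \eqref{eq:ends} is proved by the maximum principle, which gives no information on integrals.
Our proof applies the divergence theorem instead, to a vector field whose coefficients are functions of $|f|$ and
$|\nabla f|$. The coefficients are obtained by integrating along circles in the plane of these two quantities, that is,
along the orbits of $y''+y=0$, so that nothing is lost for the cosine. Bochner's formula then leaves one error term, and
the main work is to show that it has the right sign.

The same argument gives sharp inequalities for the gradient on the nodal set $Z$ of $f$. They imply that the
$(d-1)$-dimensional measure of $Z$, where $d=\dim M$, satisfies
\begin{equation}\label{eq:intro3}
   |Z|\ge\frac\pi8\,\sqrt\lambda\;\frac{\|f\|_1^2}{\|f\|_2^2}.
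\end{equation}
Hezari and Sogge \cite{HS} proved this bound with an unspecified constant depending on $M$. The constant $\pi/8$ is the
best possible in every dimension.

Section 2 describes the setting and reviews earlier estimates. The $L^p$ Bernstein inequalities are stated and proved in
Section 3, and Section 4 deals with the nodal set. Functions are real-valued unless we say otherwise, and
$x_+=\max\{x,0\}$.

\section{Preliminary}

The first subsection fixes the class of eigenfunctions. The second explains why classical orthogonal polynomials belong
to this class, and the third recalls what is known about the constant.

\subsection{Eigenfunctions on weighted manifolds}\label{sec:setting}
Let $M$ be a smooth compact Riemannian manifold of dimension $d\ge1$. Its boundary $\partial M$ may be empty, and $\nu$
denotes the outward unit normal. Let $w\in C(M)\cap W^{1,1}(M)$ be a nonnegative weight. We assume that the set
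$\{w>0\}$ has full measure and contains $\partial M$, and that $w$ is smooth on this set. We write $\d\omega=w\,\d x$,
denote the norm of $L^p(\omega)$ by $\|\cdot\|_p$, and put
$$
  \Div_wX=\frac1w\Div(wX), \qquad Lf=\Div_w\nabla f=\Delta f+\la\nabla\log w,\nabla f\ra .
$$
If $X$ is a Lipschitz vector field, then $wX$ is of class $W^{1,1}$, and hence
\begin{equation}\label{eq:div}
   \int_M\Div_wX\,\d\omega=\int_{\partial M}\la X,\nu\ra\,w\,\d S .
\end{equation}
Throughout, $K\ge0$ is a constant such that
$$
    \Ric_w:=\Ric-\nabla^2\log w\ge-K \quad\hbox{on } \{w>0\}.
$$
Such a constant always exists if $w=1$.

By an \emph{eigenfunction} with eigenvalue $\lambda>0$ we mean a nonzero $f\in C^\infty(M)$ that satisfies
$Lf=-\lambda f$ on $\{w>0\}$ and, if $\partial M\ne\emptyset$, one of the following conditions:
\begin{itemize}
\item[(N)] $\partial_\nu f=0$ on $\partial M$, and $\partial M$ is convex, that is,
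$\mathrm{II}(\xi,\xi):=\la\nabla_\xi\nu,\xi\ra\ge0$ for all $\xi$ tangent to $\partial M$;
\item[(D)] $f=0$ on $\partial M$, and $\partial M$ is mean convex, that is,
$h_w:=\operatorname{tr}\mathrm{II}+\partial_\nu\log w\ge0$.
\end{itemize}
For example, all Dirichlet eigenfunctions and all nonconstant Neumann eigenfunctions of a smooth bounded convex domain in
$\RR^d$ are included, with $K=0$. We need four standard facts.

\begin{lem}\label{lem:basic}
Let $f$ be an eigenfunction with eigenvalue $\lambda$, and let $v=|\nabla f|$. Then
\begin{itemize}
\item[(i)] $Lv\ge-(\lambda+K)v$ on $\{v>0,\ w>0\}$;
\item[(ii)] $\partial_\nu v\le0$ on $\partial M\cap\{v>0\}$;
\item[(iii)] $f=0$ almost everywhere on $\{v=0\}$;
\item[(iv)] the set $\{f=0,\ v>0\}$ has measure zero.
\end{itemize}
\end{lem}

\begin{proof}
Bochner's formula for $L$ (cf. \cite{BGL}) states that
$$
  \tfrac12L|\nabla f|^2=|\nabla^2f|^2+\la\nabla Lf,\nabla f\ra+\Ric_w(\nabla f,\nabla f).
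$$
Where $v>0$, the left-hand side is $vLv+|\nabla v|^2$, and $|\nabla v|\le|\nabla^2f|$. This gives (i).

On the boundary, $v\,\partial_\nu v=\nabla^2f(\nu,\nabla f)$. Under (N), differentiating $\la\nabla f,\nu\ra=0$ in the
tangent direction $\nabla f$ shows that this is $-\mathrm{II}(\nabla f,\nabla f)$. Under (D), we have
$\nabla f=(\partial_\nu f)\nu$ and $0=Lf=\nabla^2f(\nu,\nu)+h_w\partial_\nu f$, so that it is $-h_wv^2$. This gives (ii).

The gradient of a smooth function vanishes almost everywhere on the zero set of the function. Applied to $f$, this is
(iv). Applied to the components of $\nabla f$ in local coordinates, it shows that $\nabla^2f=0$, and hence $Lf=0$, almost
everywhere on $\{v=0\}$, which is (iii).
\end{proof}

\subsection{Orthogonal polynomials on the sphere, the ball and the simplex}\label{sec:OP}
Let $\SS^d$ be the unit sphere of $\RR^{d+1}$. The space $\CH_n(\SS^d)$ of spherical harmonics of degree $n$ is the
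eigenspace of the Laplace--Beltrami operator for $\lambda=n(n+d-1)$. On $\SS^d$ we may also use the weights
\begin{equation}\label{eq:wS}
    w(y)=\prod_{i=1}^{d+1}|y_i|^{\alpha_i}, \qquad \alpha_i\ge0 .
\end{equation}
They satisfy the assumptions of Subsection \ref{sec:setting} with $K=0$, since
$-\nabla^2\log|y_i|=g+y_i^{-2}\,\d y_i\otimes\d y_i$, where $g$ is the metric of the sphere. These weights lead to the
ball and the simplex by two well-known substitutions \cite[Chapter 4]{DX}.

On the unit ball $\BB^d$ of $\RR^d$, let $W_\mu(x)=(1-\|x\|^2)^\mu$ with $\mu\ge-\frac12$, and let $\CV_n(W_\mu)$ be the
space of orthogonal polynomials of degree $n$ for this weight. Each $f\in\CV_n(W_\mu)$ satisfies \cite[Section 5.2]{DX}
$$
  \CD_\mu f:=\sum_{i,j=1}^d(\delta_{ij}-x_ix_j)\partial_i\partial_jf-(2\mu+d+1)\la x,\nabla f\ra=-n(n+2\mu+d)f .
$$
Put $F(y)=f(y_1,\ldots,y_d)$ and $w(y)=|y_{d+1}|^{2\mu+1}$ on $\SS^d$. The map $y\mapsto x=(y_1,\ldots,y_d)$ carries
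$\omega$ to a multiple of $W_\mu\,\d x$. By the chain rule, $LF=\CD_\mu f$ and $|\nabla F|=|\nabla f|_\BB$, where
$$
   |\nabla f|_\BB^2:=|\nabla f|^2-\la x,\nabla f\ra^2
      =(1-\|x\|^2)|\nabla f|^2+\sum_{i<j}(x_i\partial_jf-x_j\partial_if)^2 .
$$

On the simplex $\triangle^d=\{x\in\RR^d: x_1,\ldots,x_{d+1}\ge0\}$, where $x_{d+1}=1-x_1-\cdots-x_d$, let
$W_\kappa(x)=\prod_{i=1}^{d+1}x_i^{\kappa_i}$ with $\kappa_i\ge-\frac12$, and write
$|\kappa|=\kappa_1+\cdots+\kappa_{d+1}$. Each $f$ in the corresponding space $\CV_n(W_\kappa)$ satisfies
\cite[Section 5.3]{DX} the equation $\CD_\kappa f=-n(n+|\kappa|+d)f$, where
$$
  \CD_\kappa:=\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial_i\partial_j
     +\sum_{i=1}^d\big(\kappa_i+1-(|\kappa|+d+1)x_i\big)\partial_i .
$$
Put $F(y)=f(y_1^2,\ldots,y_d^2)$ and take $\alpha_i=2\kappa_i+1$ in \eqref{eq:wS}. The substitution $x_i=y_i^2$ carries
$\omega$ to a multiple of $W_\kappa\,\d x$, and now $LF=4\CD_\kappa f$ and $|\nabla F|=2|\nabla f|_\triangle$, where
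$$
   |\nabla f|_\triangle^2:=\sum_{i=1}^dx_i(\partial_if)^2-\la x,\nabla f\ra^2 .
$$
In both cases $F$ is an eigenfunction in our sense, provided that $n\ge1$ and $f\ne0$.

\subsection{Known Bernstein inequalities for eigenfunctions}\label{sec:known}
The estimate $\|\nabla f\|_p\le C\sqrt\lambda\,\|f\|_p$, with $C$ depending on the manifold, is well known. We refer to
Shi and Xu \cite{SX} for $p=\infty$ and to Imekraz and Ouhabaz \cite{IO} for all $p$ and for sums of eigenfunctions.
Arnaudon, Thalmaier and Wang \cite{ATW} obtained explicit constants for $p=\infty$ under general curvature bounds. For
$K=0$ and $w=1$, the maximum principle gives the sharp pointwise bound
\begin{equation}\label{eq:LY}
    |\nabla f|^2+\lambda f^2\le\lambda\|f\|_\infty^2 ,
\end{equation}
which goes back to Payne and Stakgold \cite{PS} and to Li and Yau \cite{LY}. Its cases of equality are studied in
\cite{XX}.

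For finite $p$, explicit constants follow from gradient estimates for the heat semigroup $P_t=e^{tL}$, such as those in
\cite{CTT}. For instance, on a closed manifold with $K=0$ one has $2t|\nabla P_tf|^2\le P_t(f^2)$
\cite[Section 4.7]{BGL}, and the choice $t=1/(2\lambda)$ gives
\begin{equation}\label{eq:old}
    \|\nabla f\|_p\le\sqrt{e\lambda}\,\|f\|_p, \qquad 2\le p\le\infty .
\end{equation}
Constants that are independent of the dimension have also been sought for the Gaussian measure \cite{EI, K}. There,
Chen, Chewi, Lu and Zhang \cite{CCLZ} recently proved that $\|\nabla P\|_p\le 2e\sqrt{2n/p}\,\|P\|_p$ for all
polynomials $P$ of degree at most $n$ and all $2\le p<\infty$, which is optimal up to an absolute factor.

\section{$L^p$ Bernstein Inequalities for Eigenfunctions}

We first state the inequalities, together with their consequences and two examples. The proof of the theorem occupies
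the second subsection, and the examples are verified in the third.

\subsection{Main result}
Let $\gamma_p$ be the normalized $L^p$ norm of the cosine,
$$
   \gamma_p:=\bigg(\frac2\pi\int_0^{\pi/2}\cos^pt\,\d t\bigg)^{1/p}, \quad 1\le p<\infty, \qquad \gamma_\infty:=1 .
$$

\begin{thm}\label{thm:main}
Let $f$ be an eigenfunction with eigenvalue $\lambda$, and let $k=\sqrt{\lambda+K}$. Then
\begin{equation}\label{eq:trunc}
   \int_M\big(|\nabla f|-c\big)_+^2\,\d\omega\le\int_M\big(k|f|-c\big)_+^2\,\d\omega, \qquad c\ge0 .
\end{equation}
For $2\le p\le\infty$,
\begin{equation}\label{eq:Bp}
    \|\nabla f\|_p\le k\,\|f\|_p
\end{equation}
and
\begin{equation}\label{eq:BSp}
    \gamma_p\Big\|\sqrt{|\nabla f|^2+k^2f^2}\,\Big\|_p\le k\,\|f\|_p .
\end{equation}
If $K=0$ and $1\le p\le2$, then \eqref{eq:Bp} and \eqref{eq:BSp} hold in the opposite direction.
\end{thm}

For $f(x)=\cos x_1$ on $\TT^d$, all of these inequalities are equalities, so that none of the constants can be improved
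in any dimension. The inequality \eqref{eq:Bp} removes the factor $\sqrt e$ from \eqref{eq:old}. The inequality
\eqref{eq:BSp} is of Bernstein--Szeg\H{o} type, and it becomes \eqref{eq:LY} when $p=\infty$ and $K=0$.

By Subsection \ref{sec:OP}, the theorem has the following special cases.

\begin{cor}\label{cor:OP}
Let $n\ge1$, $\mu\ge-\frac12$ and $\kappa_i\ge-\frac12$. For $2\le p\le\infty$,
\begin{align}
  \|\nabla f\|_{L^p(\SS^d)}&\le\sqrt{n(n+d-1)}\,\|f\|_{L^p(\SS^d)}, && f\in\CH_n(\SS^d), \label{eq:sphere}\\
  \big\||\nabla f|_\BB\big\|_{L^p(W_\mu)}&\le\sqrt{n(n+2\mu+d)}\,\|f\|_{L^p(W_\mu)}, && f\in\CV_n(W_\mu), \label{eq:ball}\\
  \big\||\nabla f|_\triangle\big\|_{L^p(W_\kappa)}&\le\sqrt{n(n+|\kappa|+d)}\,\|f\|_{L^p(W_\kappa)}, && f\in\CV_n(W_\kappa).
\end{align}
For $1\le p\le2$, the three inequalities are reversed.
\end{cor}

The two directions of \eqref{eq:BSp} can be combined. If $\omega(M)=1$, then the $L^q$ norm of
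$\sqrt{|\nabla f|^2+\lambda f^2}$ does not exceed its $L^p$ norm for $q\le p$. This yields a sharp improvement of
H\"older's inequality, which says that no eigenfunction is flatter than the cosine.

\begin{cor}
Let $K=0$ and $\omega(M)=1$. Every eigenfunction $f$ satisfies
$$
    \frac{\|f\|_q}{\gamma_q}\le\frac{\|f\|_p}{\gamma_p}, \qquad 1\le q\le2\le p\le\infty .
$$
In particular, $\|f\|_1\le\frac{2\sqrt2}\pi\|f\|_2$ and $\|f\|_4^4\ge\frac32\|f\|_2^4$.
\end{cor}

For $q=1$, $p=\infty$ and the first Dirichlet eigenfunction of a convex domain, this is the bound $2/\pi$ for the
mean-to-peak ratio found in \cite{PS}.

Our first example shows that the constant in \eqref{eq:sphere} is asymptotically exact on each sphere, for every $p$.

\begin{exam}\label{exam1}
Let $d\ge2$ and $Y_n(y)=\operatorname{Re}(y_1+\mathrm{i}y_2)^n\in\CH_n(\SS^d)$. For $1\le p<\infty$,
$$
     n\le\frac{\|\nabla Y_n\|_p}{\|Y_n\|_p}\le n+O(\sqrt n), \qquad n\to\infty,
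$$
and the lower bound holds for all $n\ge1$. Thus, for $p\ge2$, the best constant on $\CH_n(\SS^d)$ lies between $n$ and
$n+\frac{d-1}2$.
\end{exam}

For $d=1$, the inequality \eqref{eq:sphere} holds for all polynomials of degree at most $n$, by \eqref{eq:Zyg}. The same
is true in every dimension for $p=2$, by Parseval's identity, and for $p=\infty$, by restriction to great circles. Our
second example shows that it can fail in between.

\begin{exam}\label{exam2}
Let $Q_n$ be the polynomial of degree $n-1$ on $\SS^d$ given by $Q_n(y)=\sin n\theta/\sin\theta$, where
$y_1=\cos\theta$. If $d$ is sufficiently large and $p=d+1$, then
$$
    \liminf_{n\to\infty}\frac{\|\nabla Q_n\|_p}{n\,\|Q_n\|_p}>1.05 .
$$
\end{exam}

\begin{rem}
It is essential that $f$ be real-valued. On the unit disk, let $f=J_1(j\rho)e^{\mathrm{i}\theta}$ in polar coordinates,
where $j$ is the first positive zero of the Bessel function $J_1$. Then $\lambda=j^2$ and $|\nabla f(0)|=j/\sqrt2$,
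whereas $\|f\|_\infty=\max J_1<0.59$. Hence \eqref{eq:Bp} fails for this function when $p$ is large.
\end{rem}

\begin{rem}
The Gaussian measure is a limiting case. Let $P$ be an orthogonal polynomial of degree $n\ge1$ for $e^{-\|y\|^2/2}$ on
$\RR^d$. Let $P_\mu$ be the orthogonal polynomial for $(1-\|y\|^2/(2\mu))_+^\mu$ that has the same terms of degree $n$.
As $\mu\to\infty$, these weights converge to the Gaussian weight and are dominated by it, so that the coefficients of
$P_\mu$ converge to those of $P$. Applying \eqref{eq:ball} to $P_\mu(\sqrt{2\mu}\,x)$ and passing to the limit, we obtain
$$
    \|\nabla P\|_p\le\sqrt n\,\|P\|_p, \qquad 2\le p<\infty,
$$
in the Gaussian norms, and likewise the opposite inequality for $1\le p\le2$. The constant is exact at $p=2$. For large
$p$, the bound of \cite{CCLZ} is smaller.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
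Two familiar ideas enter the proof. One is to integrate a divergence that Bochner's formula bounds from below, as in
\cite{GS}. The other is to compare an eigenfunction with a one-dimensional model, which is done pointwise in
\cite{BQ, Kr, LY}.

Multiplying the metric by $k^2$ divides $|\nabla f|$ by $k$ and divides $\lambda$ and $K$ by $k^2$. We may therefore
assume that
\begin{equation}\label{eq:normal}
     \lambda+K=1 .
\end{equation}

We work with functions on the quadrant $\RR_+^2=\{(s,v):s\ge0,\ v\ge0\}$, whose variables will later be replaced by
$|f|$ and $|\nabla f|$. We use the polar coordinates $s=r\cos\theta$, $v=r\sin\theta$, so that
$$
     \partial_\theta=s\,\partial_v-v\,\partial_s .
$$
For a function $E$ on $\RR_+^2$, define
\begin{equation}\label{eq:HN}
    H(s,v):=\int_0^\theta E(r\cos\vartheta,r\sin\vartheta)\,\d\vartheta
       \quad\hbox{and}\quad N:=v\,\partial_vH-H .
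\end{equation}
We call a continuous function $E$ on $\RR_+^2$ \emph{admissible} if it has the following properties:
\begin{itemize}
\item[(A0)] $\partial_rE$ and $\partial_r^2E$ exist and are continuous on $\RR_+^2\setminus\{0\}$, and
$|E|+r|\partial_rE|=O(r)$ as $r\to0$, uniformly in $\theta$;
\item[(A1)] for each $s>0$, $N(s,v)$ is a nondecreasing function of $v$;
\item[(A2)] for each $\theta\in(0,\frac\pi2)$, $N/r$ is a nondecreasing function of $r$;
\item[(A3)] $H(0,v)\ge0$ for all $v>0$.
\end{itemize}
The coefficients of our vector field are provided by the next lemma, in which the subscripts of $U$ and $V$ denote
partial derivatives.

\begin{lem}\label{lem:UV}
Let $E$ be admissible. For $s\ge0$ and $v>0$, define
$$
    U(s,v):=\frac1v\int_0^\theta N(r\cos\vartheta,r\sin\vartheta)\,\d\vartheta
       \quad\hbox{and}\quad V:=\frac{H+sU}{v}.
$$
Then $U$ and $V$ are of class $C^1$ on $\{s\ge0,\ v>0\}$, and $V$ is bounded on bounded subsets. Moreover,
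\begin{align}
    vU_s+vV_v&=2sU_v, \label{eq:UV1}\\
    vU+s^2U_v-v^2V_s+sV&=E, \label{eq:UV2}
\end{align}
and $U\ge0$, $U_v\ge0$.
\end{lem}

\begin{proof}
In polar coordinates,
$$
    N=r\sin^2\theta\;\partial_rH+\sin\theta\cos\theta\;E-H .
$$
By (A0), away from the origin $H$ is of class $C^1$ and both $N$ and $\partial_rN$ are continuous. Hence $U$ and $V$ are
of class $C^1$. On a bounded set, (A0) gives $|H|+|N|\le Cr\theta$. Since $v\ge2r\theta/\pi$, it follows that
$|U|\le C'\theta$ and that $V$ is bounded.

The identity $\partial_\theta(vU)=N$ reads $sU+svU_v-v^2U_s=N$. Therefore
$$
    v^2V_v=v\,\partial_vH-H+svU_v-sU=N+svU_v-sU=2svU_v-v^2U_s,
$$
which is \eqref{eq:UV1}. Since $H=vV-sU$, we also have
$$
    E=\partial_\theta(vV-sU)=sV+s(vV_v+vU_s)-v^2V_s-s^2U_v+vU,
$$
and \eqref{eq:UV2} follows from \eqref{eq:UV1}.

As $N(s,0)=0$, (A1) shows that $N\ge0$, so that $U\ge0$. To prove that $U_v\ge0$, fix $s>0$ and put $h=N/s$. The
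substitution $r\sin\vartheta=\tau v$ gives
\begin{equation}\label{eq:stau}
    U(s,v)=\int_0^1h\big(s_\tau(v),\tau v\big)\,\d\tau, \qquad s_\tau(v):=\sqrt{s^2+(1-\tau^2)v^2}.
\end{equation}
By (A2), $h$ is nondecreasing along rays from the origin, and by (A1), it is nondecreasing in its second variable. Let
$0<v_1<v_2$ and $0<\tau<1$. The ratio $\varrho=s_\tau(v_2)/s_\tau(v_1)$ satisfies $1\le\varrho\le v_2/v_1$. Consequently,
$$
    h\big(s_\tau(v_1),\tau v_1\big)\le h\big(s_\tau(v_2),\varrho\tau v_1\big)\le h\big(s_\tau(v_2),\tau v_2\big).
$$
Thus $U_v\ge0$ for $s>0$, and for $s=0$ by continuity.
\end{proof}

Let $Z$ be the set of interior points of $M$ at which $f=0$ and $\nabla f\ne0$. It is a smooth hypersurface. Define the
measure $\sigma$ by
\begin{equation}\label{eq:sigma}
    \int g\,\d\sigma:=2\int_Zg\,w\,\d S+\int_{\partial M\cap\{\nabla f\ne0\}}g\,w\,\d S,
\end{equation}
where the second term is present only under the condition (D). The following proposition is the source of all our
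inequalities. Its right-hand side will not be needed until Section 4.

\begin{prop}\label{prop:key}
Let $f$ be an eigenfunction, and assume \eqref{eq:normal}. Let $E$ be admissible, and suppose that $K=0$ or that $H\ge0$
on $\RR_+^2$. Then
\begin{equation}\label{eq:key}
    \int_ME\big(|f|,|\nabla f|\big)\,\d\omega\ge\int H\big(0,|\nabla f|\big)\,\d\sigma\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $s=|f|$ and $v=|\nabla f|$, and regard $E$, $U$, $V$ and their partial derivatives as functions on $M$ by evaluating
them at $(s,v)$. On the open set where $s$, $v$ and $w$ are positive, consider the vector field
$$
     Y=U\,\nabla v+V\,\nabla s .
$$
On this set $Ls=-\lambda s$ and $|\nabla s|=v$. Put $\zeta=\la\nabla v,\nabla s\ra/v$, so that $|\zeta|\le|\nabla v|$. By
Lemma \ref{lem:basic}(i), Lemma \ref{lem:UV} and $\lambda=1-K$,
\begin{align}
  \Div_wY&=U\,Lv+U_v|\nabla v|^2+(vU_s+vV_v)\zeta+v^2V_s-\lambda sV \notag\\
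     &\ge-vU+U_v(\zeta^2+2s\zeta)+v^2V_s-sV+KsV \notag\\
     &=-E+U_v(\zeta+s)^2+KsV\ \ge\ -E. \label{eq:divY}
\end{align}
In the last step we used that $V\ge0$ if $H\ge0$.

It remains to cut off the singularities of $Y$. For $\delta>0$, let $\chi$ be a smooth function with $\chi=0$ on
$[0,\delta]$, $\chi=1$ on $[2\delta,\infty)$ and $0\le\chi'\le2/\delta$. For $\ve>0$, let $\eta(x)=x/\ve$ if $|x|\le\ve$
and $\eta(x)=\operatorname{sign}x$ otherwise. The vector field
$$
     X=\chi(v)\big(U\,\nabla v+\eta(f)V\,\nabla f\big),
$$
extended by zero to $\{v=0\}$, is Lipschitz on $M$. Under either boundary condition, $\eta(f)\partial_\nu f=0$ on
$\partial M$. Hence $\la X,\nu\ra\le0$ by Lemma \ref{lem:basic}(ii), and \eqref{eq:div} gives
\begin{equation}\label{eq:intX}
     \int_M\Div_wX\,\d\omega\le0 .
\end{equation}

On $\{s>\ve\}$ we have $X=\chi(v)Y$. Since $U\ge0$, \eqref{eq:divY} shows that almost everywhere on this set
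$$
   \Div_wX\ge-\chi(v)E+\chi'(v)\big(U|\nabla v|^2+vV\zeta\big)\ge-\chi(v)E-C\,\mathbf 1_{\{0<v<2\delta\}} .
$$
The constant $C$ depends neither on $\ve$ nor on $\delta$, because $v\chi'(v)\le4$, $|\zeta|\le|\nabla^2f|$ and $V$ is
bounded.

On $\{0<s<\ve\}$ we have, almost everywhere,
\begin{align*}
   \Div_wX={}&\chi(v)U\,Lv+\la\nabla(\chi(v)U),\nabla v\ra+\eta(f)\la\nabla(\chi(v)V),\nabla f\ra\\
        &-\lambda\chi(v)\eta(f)Vf+\ve^{-1}\chi(v)v^2V .
\end{align*}
The first four terms are bounded from below by a constant that is independent of $\ve$; for the first one we use
$Lv\ge-v$. In the last term, $vV(s,v)=H(0,v)+O(\ve)$ uniformly on $\{v\ge\delta\}$, since $V$ is of class $C^1$ and
$vV(0,v)=H(0,v)$. Thus, with $g=\chi(v)H(0,v)$,
$$
     \Div_wX\ge\ve^{-1}g\,v-C_\delta \quad\hbox{on } \{0<s<\ve\},
$$
where $C_\delta$ does not depend on $\ve$. The set $\{s=0\}$ contributes nothing to \eqref{eq:intX}, by Lemma
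\ref{lem:basic}(iv) and because $X$ vanishes near $\{v=0\}$. We conclude that
$$
   \frac1\ve\int_{\{s<\ve\}}g\,v\,\d\omega\le\int_{\{s>\ve\}}\chi(v)E\,\d\omega
        +C\,\omega\{0<v<2\delta\}+C_\delta\,\omega\{0<s<\ve\}.
$$

The function $g$ is continuous, and it is nonnegative by (A3). Near a point of $Z$, the function $f$ can be used as a
coordinate. Under (D), near a boundary point where $\nabla f\ne0$, one of $\pm f$ is a coordinate that defines the
boundary. The coarea formula in such charts shows that the lower limit of the left-hand side as $\ve\to0$ is at least
$\int g\,\d\sigma$. The factor $2$ in \eqref{eq:sigma} accounts for the two sides of $Z$. Hence
$$
     \int\chi(v)H(0,v)\,\d\sigma\le\int_M\chi(v)E\,\d\omega+C\,\omega\{0<v<2\delta\}.
$$
We now let $\delta\to0$, using Fatou's lemma on the left and dominated convergence on the right. This proves
\eqref{eq:key}, since $E=E(0,0)=0$ almost everywhere on $\{v=0\}$ by Lemma \ref{lem:basic}(iii).
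\end{proof}

We next construct admissible functions. Let $\Phi$ be an even function of class $C^1$ on $\RR$ whose derivative is
locally absolutely continuous. For $0\le t\le\frac\pi2$, put
$$
     a=s\cos t, \quad b=v\sin t, \quad\hbox{so that}\quad a\pm b=r\cos(\theta\mp t),
$$
and define
$$
     G^t:=\tfrac12\big[\Phi(a+b)+\Phi(a-b)\big] \quad\hbox{and}\quad E^t:=-\partial_tG^t .
$$
Then $G^0=\Phi(s)$ and $G^{\pi/2}=\Phi(v)$. Since $\partial_\theta\Phi(a\pm b)=\mp\partial_t\Phi(a\pm b)$, the functions
associated with $E^t$ by \eqref{eq:HN} are
\begin{align}
   H^t&=\tfrac12\big[\Phi(a+b)-\Phi(a-b)\big], \label{eq:Ht}\\
   N^t&=\tfrac b2\big[\Phi'(a+b)+\Phi'(a-b)\big]-H^t
        =\frac12\int_0^by\,\big[\Phi''(a+y)-\Phi''(a-y)\big]\,\d y. \label{eq:Nt}
\end{align}
Because $\Phi$ is even and $|a-y|\le a+y$ for $y\ge0$, these formulas have three consequences:
\begin{itemize}
\item[(a)] $H^t(0,v)=0$, so that (A3) holds;
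\item[(b)] if $\Phi$ is nondecreasing on $(0,\infty)$, then $H^t\ge0$;
\item[(c)] if $\Phi''$ is nondecreasing on $(0,\infty)$, then $N^t\ge0$ and (A1) holds.
\end{itemize}

\medskip\noindent
{\it Proof of \eqref{eq:Bp}, \eqref{eq:BSp} and their reverses.}
Let $\Phi(x)=|x|^p$ with $2\le p<\infty$. Then $E^t$ is continuous and homogeneous of degree $p$, so that (A0) holds.
The function $N^t$ is nonnegative and homogeneous of degree $p$, so that (A2) holds. By (a), (b) and (c), Proposition
\ref{prop:key} applies to $E^t$. It shows that
$$
    \Lambda(t):=\frac12\int_M\Big(\big||f|\cos t+|\nabla f|\sin t\big|^p+\big||f|\cos t-|\nabla f|\sin t\big|^p\Big)\,\d\omega
$$
is nonincreasing on $[0,\frac\pi2]$. The inequality $\Lambda(\frac\pi2)\le\Lambda(0)$ is \eqref{eq:Bp}. The mean value
of $\Lambda$ is also at most $\Lambda(0)$, and this is \eqref{eq:BSp}, because
$$
     \frac2\pi\int_0^{\pi/2}G^t\,\d t=\frac1\pi\int_{-\pi/2}^{\pi/2}|r\cos(\theta-t)|^p\,\d t=\gamma_p^p\,r^p .
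$$

Now let $K=0$ and $1<p\le2$, and take $\Phi(x)=-|x|^p$. Then $\Phi''(x)=-p(p-1)x^{p-2}$ is nondecreasing on
$(0,\infty)$, so that $E^t$ is admissible for the same reasons as before. The sign of $H^t$ is irrelevant, as $K=0$.
Hence $\Lambda$ is nondecreasing, and both inequalities are reversed. The cases $p=\infty$ and $p=1$ follow by taking
limits.

\medskip\noindent
{\it Proof of \eqref{eq:trunc}.}
Let $c>0$ and $\Phi(x)=(|x|-c)_+^2$, and consider
$$
     E_c:=(s-c)_+^2-(v-c)_+^2=\int_0^{\pi/2}E^t\,\d t .
$$
The associated functions are $H_c=\int_0^{\pi/2}H^t\,\d t$ and $N_c=\int_0^{\pi/2}N^t\,\d t$. By (a), (b) and (c),
$H_c\ge0$, and (A1) and (A3) hold. The condition (A2) may fail for a single $t$, but we claim that it holds for $N_c$.

By \eqref{eq:Nt},
$$
    N^t=\int_0^by\,\mathbf 1_{\{|a-c|<y<a+c\}}\,\d y=
    \begin{cases}
        0, & b\le|a-c|,\\
        \frac12\big(b^2-(a-c)^2\big), & |a-c|<b<a+c,\\
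        2ac, & b\ge a+c.
    \end{cases}
$$
The middle case occurs exactly when $|a-b|<c<a+b$. Fix $\theta\in(0,\frac\pi2)$. Since $a$ and $b$ are proportional to
$r$, the function $N^t/r$ is locally Lipschitz in $r>0$. Except at finitely many $r$,
$$
      r^2\,\partial_r\big(N^t/r\big)=\tfrac12\big(c^2+b^2-a^2\big)\,\mathbf 1_{\{|a-b|<c<a+b\}} .
$$
By Fubini's theorem, it suffices to show that the integral of the right-hand side over $t\in(0,\frac\pi2)$ is
nonnegative for every $r$. If $r\le c$, the integrand vanishes. Otherwise, write $c=r\sin\beta$ with
$0<\beta<\frac\pi2$, and put $z=\frac\pi2-t$. Then $a\pm b=r\sin(z\pm\theta)$ and
$a^2-b^2=r^2(\sin^2z-\sin^2\theta)$, so that we have to prove
\begin{equation}\label{eq:trig}
     \int_I\big(\sin^2\beta+\sin^2\theta-\sin^2z\big)\,\d z\ge0,
\end{equation}
where
$$
     I=\big\{z\in(0,\tfrac\pi2):\ |z-\theta|<\beta<z+\theta<\pi-\beta\big\}.
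$$
If $\beta+\theta\ge\frac\pi2$, then $\sin^2\beta+\sin^2\theta\ge1$ and the integrand is nonnegative. If
$\beta+\theta<\frac\pi2$, then $I=(A-B,A+B)$, where $A=\max\{\beta,\theta\}$ and $B=\min\{\beta,\theta\}$. For
$0\le y\le B$,
$$
     \sin^2(A+y)+\sin^2(A-y)=2\sin^2A+2\cos2A\,\sin^2y\le2\big(\sin^2A+\sin^2B\big).
$$
Integration over $y\in(0,B)$ gives \eqref{eq:trig}, and the claim is proved.

The function $E_c$ is not twice differentiable, so we average over $c$. For $0<c_0<c_1$, the function
$E=\int_{c_0}^{c_1}E_c\,\d c$ is of class $C^2$ and vanishes near the origin, so that it satisfies (A0). It inherits
(A1), (A2), (A3) and $H\ge0$ from the functions $E_c$. Proposition \ref{prop:key} therefore gives
$$
     \int_{c_0}^{c_1}\int_M\Big[\big(|f|-c\big)_+^2-\big(|\nabla f|-c\big)_+^2\Big]\,\d\omega\,\d c\ge0 .
$$
The inner integral is a continuous function of $c\ge0$, and $c_0$, $c_1$ are arbitrary. Hence it is nonnegative for
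every $c\ge0$. This is \eqref{eq:trunc}, and the proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Proof for examples}
For Example \ref{exam1}, write $y_1+\mathrm{i}y_2=\rho e^{\mathrm{i}\theta}$, so that $Y_n=\rho^n\cos n\theta$. With
respect to the normalized surface measure, $\theta$ is uniformly distributed and independent of $\rho$, and $\rho^2$ has
a density proportional to $(1-x)^{(d-3)/2}$ on $(0,1)$. In particular, $\|\rho^n\sin n\theta\|_p=\|Y_n\|_p
=\gamma_p\|\rho^n\|_p$. The gradient of $Y_n$ in $\RR^{d+1}$ has length $n\rho^{n-1}$ and radial component $nY_n$. Hence
the spherical gradient satisfies
$$
     |\nabla Y_n|^2=n^2\rho^{2n-2}\big(\sin^2n\theta+(1-\rho^2)\cos^2n\theta\big).
$$
Using $1-\rho\le\sqrt{1-\rho^2}$, we deduce that
$$
     n\rho^n|\sin n\theta|\le|\nabla Y_n|\le n\rho^n|\sin n\theta|+2n\rho^{n-1}\sqrt{1-\rho^2}.
$$
The first inequality gives the lower bound. The second gives the upper bound, since, in terms of the beta function,
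$$
    \frac{\big\|\rho^{n-1}\sqrt{1-\rho^2}\big\|_p^p}{\|\rho^n\|_p^p}
      =\frac{\mathrm B\big(\frac{(n-1)p}2+1,\frac{d-1+p}2\big)}{\mathrm B\big(\frac{np}2+1,\frac{d-1}2\big)}=O(n^{-p/2}).
$$

For Example \ref{exam2}, we normalize the surface measure so that it acts on functions of $\theta$ as
$\sin^{d-1}\theta\,\d\theta$. Since $p=d+1\ge2$,
$$
     \|Q_n\|_p^p=\int_0^\pi\frac{|\sin n\theta|^p}{\sin^2\theta}\,\d\theta
         \le\int_0^\pi\frac{\sin^2n\theta}{\sin^2\theta}\,\d\theta=\pi n .
$$
On the other hand, using $\sin\theta\le\theta$ and setting $x=n\theta$, we obtain
\begin{align*}
     \|\nabla Q_n\|_p^p&=\int_0^\pi\big|n\cos n\theta-\cot\theta\sin n\theta\big|^p\frac{\d\theta}{\sin^2\theta}\\
        &\ge n^{p+1}\int_0^{n\pi}\Big|\cos x-\frac{\sin x}{n}\cot\frac xn\Big|^p\,\frac{\d x}{x^2}.
\end{align*}
By Fatou's lemma,
$$
     \liminf_{n\to\infty}\frac{\|\nabla Q_n\|_p}{n\,\|Q_n\|_p}
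        \ge\bigg(\frac1\pi\int_0^\infty\Big|\cos x-\frac{\sin x}x\Big|^p\,\frac{\d x}{x^2}\bigg)^{1/p}.
$$
As $p\to\infty$, the lower limit of the right-hand side is at least the supremum of $|\cos x-\frac{\sin x}{x}|$. At
$x=\frac{5\pi}6$ this function equals $\frac{\sqrt3}2+\frac3{5\pi}>1.05$, which proves the assertion.

\section{Bernstein Inequalities on the Nodal Set}

We now use the right-hand side of \eqref{eq:key}. It gives a sharp bound for the gradient on the nodal set, which is
proved in the first subsection and applied to the size of the nodal set in the second.

\subsection{The gradient on the nodal set}
For a closed manifold with $w=1$, Sogge and Zelditch \cite{SZ}, building on work of Dong \cite{D}, proved the identity
\begin{equation}\label{eq:SZ}
     2\int_Z|\nabla f|\,\d S=\lambda\int_M|f|\,\d x .
\end{equation}
Hezari and Sogge \cite{HS} showed that $\int_Z|\nabla f|^2\,\d S\le C\lambda^{3/2}\|f\|_2^2$, with $C$ depending on $M$.
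The following theorem gives the sharp constant for every power of the gradient. The measure $\sigma$ is defined in
\eqref{eq:sigma}.

\begin{thm}\label{thm:nodal}
Let $f$ be an eigenfunction with eigenvalue $\lambda$, and let $k=\sqrt{\lambda+K}$. For $1\le p<\infty$,
\begin{equation}\label{eq:nodal}
     \int|\nabla f|^p\,\d\sigma\le\frac{2}{\pi\gamma_p^p}\,k^{p+1}\int_M|f|^p\,\d\omega .
\end{equation}
Equality holds for $f(x)=\cos x_1$ on $\TT^d$.
\end{thm}

\begin{proof}
Multiplying the metric by $k^2$ multiplies $\omega$ by $k^d$ and $\sigma$ by $k^{d-1}$, so that we may again assume
\eqref{eq:normal}. Let $E(s,v)=s^p$. This function satisfies (A0), and
$$
     H\ge0, \qquad H(0,v)=\tfrac\pi2\,\gamma_p^p\,v^p .
$$
For $s>0$, the substitution used in \eqref{eq:stau} gives $H=v\int_0^1s_\tau(v)^{p-1}\,\d\tau$. Therefore
$$
     N=v^2\,\partial_v\Big(\frac Hv\Big)=(p-1)\int_0^1(1-\tau^2)\Big(\frac{v}{s_\tau(v)}\Big)^3s_\tau(v)^p\,\d\tau .
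$$
Both $s_\tau(v)$ and $v/s_\tau(v)$ are nondecreasing in $v$, which gives (A1). Since $N$ is nonnegative and homogeneous
of degree $p\ge1$, (A2) holds as well. Thus $E$ is admissible, and \eqref{eq:nodal} is the inequality \eqref{eq:key}.
For $f(x)=\cos x_1$ on $\TT^d$, both sides are equal to $4(2\pi)^{d-1}$.
\end{proof}

\begin{rem}
Under (D), the left-hand side of \eqref{eq:nodal} contains an integral over the boundary. For example, every Dirichlet
eigenfunction of a smooth bounded mean convex domain $\Omega\subset\RR^d$ satisfies
$$
     \int_{\partial\Omega}|\partial_\nu f|^2\,\d S\le\frac4\pi\,\lambda^{3/2}\int_\Omega f^2\,\d x,
$$
with equality for the first eigenfunction of an interval. For a fixed domain, Rellich's identity gives the better order
$\lambda$ as $\lambda\to\infty$ (see \cite{HT}), but with a constant that depends on the domain.
\end{rem}

\subsection{The size of the nodal set}
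Let $|Z|$ be the $(d-1)$-dimensional measure of $Z$. As in \cite{HS}, we pass from an upper bound for the gradient on
$Z$ to a lower bound for $|Z|$ by means of \eqref{eq:SZ} and H\"older's inequality. When $K=0$, the inequality
\eqref{eq:nodal} is an equality at $p=1$ for every eigenfunction. We can then let $p\to1$, which produces a bound in
terms of the entropy.

\begin{thm}\label{thm:size}
Let $M$ be a closed manifold with $\Ric\ge-K$, where $K\ge0$, and let $f$ be a nonzero solution of
$\Delta f=-\lambda f$ with $\lambda>0$. Then
\begin{equation}\label{eq:size1}
     |Z|\ge\frac\pi8\,\frac{\lambda^2}{(\lambda+K)^{3/2}}\,\frac{\|f\|_1^2}{\|f\|_2^2}.
\end{equation}
If $K=0$ and $\|f\|_1=1$, then also
\begin{equation}\label{eq:size2}
     |Z|\ge\frac{\sqrt\lambda}{e}\,\exp\bigg(-\int_M|f|\log|f|\,\d x\bigg).
\end{equation}
Both inequalities are equalities for the suitably normalized function $\cos x_1$ on $\TT^d$.
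\end{thm}

\begin{proof}
We may assume that $|Z|<\infty$ and $\|f\|_1=1$. Put $B(p)=\frac\pi2\gamma_p^p=\int_0^{\pi/2}\cos^pt\,\d t$. For $p>1$,
the identity \eqref{eq:SZ}, H\"older's inequality and \eqref{eq:nodal} give
\begin{equation}\label{eq:Holder}
    \Big(\frac\lambda2\Big)^p=\bigg(\int_Z|\nabla f|\,\d S\bigg)^p\le|Z|^{p-1}\int_Z|\nabla f|^p\,\d S
        \le|Z|^{p-1}\,\frac{k^{p+1}}{2B(p)}\,\|f\|_p^p .
\end{equation}
Since $B(2)=\pi/4$, the case $p=2$ is \eqref{eq:size1}. If $K=0$, then $k=\sqrt\lambda$, and \eqref{eq:Holder} becomes
$$
     |Z|\ge\frac{\sqrt\lambda}2\bigg(\frac{B(p)}{\|f\|_p^p}\bigg)^{1/(p-1)} .
$$
At $p=1$, both $B(p)$ and $\|f\|_p^p$ are equal to $1$, and their derivatives with respect to $p$ are
$$
     \int_0^{\pi/2}\cos t\,\log\cos t\,\d t=\log2-1 \quad\hbox{and}\quad \int_M|f|\log|f|\,\d x,
$$
respectively. Letting $p\to1$ proves \eqref{eq:size2}. For a multiple of $\cos x_1$ on $\TT^d$, the length of the
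gradient is constant on $Z$ and \eqref{eq:nodal} is an equality. Hence \eqref{eq:Holder} is an equality for every $p>1$,
and so are \eqref{eq:size1} and \eqref{eq:size2}.
\end{proof}

The case $K=0$ of \eqref{eq:size1} is the inequality \eqref{eq:intro3}. On an arbitrary closed manifold,
\eqref{eq:size1} shows that \eqref{eq:intro3} holds with the constant $\frac\pi8-O(\lambda^{-1})$. These bounds do not
imply Logunov's theorem \cite{L}, that $|Z|\ge c_M\sqrt\lambda$ for some $c_M>0$, because the ratio $\|f\|_1/\|f\|_2$ is
small for eigenfunctions that concentrate. When that ratio is bounded from below, they give the order $\sqrt\lambda$ with
an explicit constant that does not depend on the dimension.

\end{document}
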